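# Large Skyrmions from Fused Rational Map Shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the multi-shell rational map ansatz of Manton and Piette performs at large baryon number, and construct an ansatz which does strictly better. We prove that the minimum of the angular integral $\mathcal I$ over rational maps of degree $N$ is asymptotic to $\lambda_*N^2$, where $2\pi/(3\sqrt3)=1.209\ldots\le\lambda_*<1.222$. This improves the bound $\mathcal I\ge N^2$ and rules out the numerically suggested limit $1.28$. It follows that nested shells, however many, have the same limiting energy per baryon as a single shell. Fusing neighbouring shells lowers this limit, already for two shells.

## 1. Introduction

A static Skyrme field is a map $U=\sigma+i\boldsymbol\pi\cdot\boldsymbol\tau$ from $\mathbb R^3$ to $SU(2)$ which tends to $1$ at infinity. Its degree is the baryon number $B$. Regarding $U$ as a unit vector in $\mathbb R^4$, the energy for massless pions is

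$$E=\int\Big(\sum_i|\partial_iU|^2+\sum_{i<j}|\partial_iU\wedge\partial_jU|^2\Big)d^3x. \tag{1.1}$$

By the energy per baryon we mean $E/(12\pi^2B)$, which is at least $1$.

Houghton, Manton and Sutcliffe [1] approximated Skyrmions by a single shell built from a rational map of degree $N$. The map enters the energy through an integral $\mathcal I\ge N^2$. Manton and Piette [2] nested several such shells. They expected multi-shell structures to be favoured at large $B$, but left open the optimization of their ansatz. It has since supplied initial data for numerical solutions with massive pions up to $B=108$ [3].

The evidence about large $B$ is numerical. Battye, Houghton and Sutcliffe [4] found that the minimum of $\mathcal I/N^2$ appears to approach $1.28$, dropping to about $1.25$ for icosahedral maps, and asked for an explanation. Their value at $N=97$ is $1.248$. For an infinite flat hexagonal sheet, the corresponding number in [5] is about $1.22$. Silva Lobo and Ward [6] found that flat sheets bind to each other, and suggested making shells from bound sheets.

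We prove three results. Let $\mathcal I_N$ be the infimum of $\mathcal I$ in degree $N$, and put

$$\Lambda(\gamma)=\int_0^1J_0^{\gamma}\,dt\int_0^1J_0^{-\gamma}\,dt,\qquad J_0(t)=t^{1/2}(4-t)^{3/2}. \tag{1.2}$$

Then $\Lambda(\gamma)>1$ for $0<\gamma\le1$, and $\Lambda(1)=\frac{4\pi}{3}\cdot\frac1{2\sqrt3}=\frac{2\pi}{3\sqrt3}$.

**Theorem 1.** *Every rational map of degree $N\ge1$ satisfies $\mathcal I\ge\Lambda(1-1/N)N^2$. The limit $\lambda_*=\lim\mathcal I_N/N^2$ exists, and*

$$\frac{2\pi}{3\sqrt3}\le\lambda_*<1.222 .$$

**Theorem 2.** *Take the infimum of the energy per baryon in the Manton–Piette ansatz over the number of shells, their degrees, the maps and the profiles. As $B\to\infty$ it tends to a number $e_*$ with $1.070<e_*<1.074$. A single shell gives the same limit.*

The fused ansatz of Section 4 uses the same rational maps as the nested one, but lets neighbouring shells overlap.

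**Theorem 3.** *For each $K\ge2$ there are fused $K$-shell fields with $B=KN$ such that*

$$\limsup_{N\to\infty}\frac{E}{12\pi^2B}\le\min\{e_*-0.005,\ 1.067\}+\frac{0.007}{K}.$$

*If $K$ is free, the bound holds without the last term, as $B\to\infty$ through all integers.*

In particular, for large even $B$, two fused shells have less energy than every single-shell or nested multi-shell field, by an amount proportional to $B$.

## 2. Skyrme Fields from Nested Shells

Use the radius $r$ and the Riemann sphere coordinate $z$ on $\mathbb R^3$. A rational map $R(z)$ of degree $N$ defines a unit vector and a Jacobian,

$$\mathbf n_R=\frac{(2\,\mathrm{Re}R,\ 2\,\mathrm{Im}R,\ 1-|R|^2)}{1+|R|^2},\qquad J=\Big(\frac{1+|z|^2}{1+|R|^2}\,|R'|\Big)^2 .$$

We have $\int J\,d\Omega=4\pi N$, and by definition $\int J^2d\Omega=4\pi\mathcal I$. The field $U=\exp(if(r)\,\mathbf n_R\cdot\boldsymbol\tau)$ has energy [1]

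$$E=4\pi\int\Big(r^2f'^2+2N(f'^2+1)\sin^2f+\mathcal I\,\frac{\sin^4f}{r^2}\Big)dr. \tag{2.1}$$

In the nested ansatz [2, 3] the half-line is divided into $K$ intervals. On the $j$th one, $f$ runs from $(K-j+1)\pi$ to $(K-j)\pi$ and the map is $R_j$, of degree $N_j$. Then $B=\sum N_j$, and the energy is a sum of integrals (2.1).

Take a single shell with $f(r)=\tilde f(r-\rho\sqrt N)$, where $\tilde f$ is fixed and $\tilde f'$ has compact support. If $N\to\infty$ and $\mathcal I/N^2\to\lambda$, the energy per baryon tends to

$$\frac1{3\pi}\int\Big((\rho^2+2\sin^2\tilde f)\tilde f'^2+2\sin^2\tilde f+\frac{\lambda}{\rho^2}\sin^4\tilde f\Big)dr .$$

By completing the square, the infimum over $\tilde f$ is

$$e(\lambda,\rho)=\frac4{3\pi}\int_0^1H(1-u^2)\,du,\qquad H(x)=\sqrt{(\rho^2+2x)(2+\lambda x/\rho^2)} . \tag{2.2}$$

For $\lambda=1$ this is the energy of a hedgehog on a cylinder [7]. We put $e(\lambda)=\min_\rho e(\lambda,\rho)$ and $e_*=e(\lambda_*)$. Throughout, $C$ and $c$ denote positive constants which may change from line to line.

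### Bounds on the shell energy

Write $\mu=\sqrt\lambda$. Since $H^2$ is a quadratic with real negative roots, $H''$ is a nonpositive constant times the convex function $H^{-3}$. Hence $H''''\le0$ on $[0,1]$.

The five-point Lobatto rule in $u$ is exact for cubics in $x=1-u^2$. It has nodes $x_i=0,\frac47,1$ and weights $w_i=\frac1{10},\frac{49}{90},\frac{16}{45}$. The Hermite interpolation remainder $\frac1{24}H''''(\xi)\,x(x-\frac47)^2(x-1)$ is nonnegative, so this rule bounds (2.2) from below.

Let $H_0(x)=(\frac43+5x+3x^2)^{1/2}$ and $\rho_0^2=\frac23$. The Schwarz inequality gives

$$HH_0\ge2\rho\rho_0+(4+\mu)x+\frac{2\mu x^2}{\rho\rho_0}.$$

Therefore $\sum w_iH(x_i)\ge(4+\mu)m_1+4\sqrt{\mu m_0m_2}$, where $m_k=\sum w_ix_i^k/H_0(x_i)$. These three-term sums satisfy $m_0>0.44243$, $m_1>0.25320$ and $m_2>0.19456$, so

$$e(\lambda)\ge0.42984+0.10746\,\mu+0.49807\sqrt\mu . \tag{2.3}$$

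The four-point Gauss rule in $u$ has two double nodes in $x$, so it bounds (2.2) from above. Its nodes are $x=0.884412\ldots$ and $0.258444\ldots$, with weights $0.652145\ldots$ and $0.347854\ldots$. For $\rho^2=0.7\mu$, $H^2$ is a quadratic in $\mu$ with real roots, so $H$ is concave in $\mu$. Taking the tangent at $\mu=1$ gives

$$e\big(\lambda,\sqrt{0.7\mu}\,\big)\le0.68122+0.35509\,\mu\qquad(\mu\ge1). \tag{2.4}$$

### Nesting does not lower the limit

We deduce Theorem 2 from Theorem 1. The latter gives $1.0996<\sqrt{\lambda_*}<1.1055$, so (2.3) and (2.4) give $1.070<e_*<1.074$. Single shells approach $e_*$ by the construction above. It remains to prove the lower bound.

Call a shell of degree $N\ge1$ *cheap* if its energy is at most $24\pi^2N$. Other shells have energy per baryon above $e_*$. Given $0<\beta\le\pi/4$, a cheap shell contains an interval $[r_-,r_+]$ on which $f$, modulo $\pi$, passes from $\pi-\beta$ to $\beta$ without leaving this range. The term $2N\sin^2f$ in (2.1) gives $r_+-r_-\le3\pi/\sin^2\beta$.

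The integrand of (2.1) is at least $2N|f'\sin f|\,H(\sin^2f)$, with $\rho=r/\sqrt N$ and $\lambda=\mathcal I/N^2\ge1$. As $H(x)\ge\sqrt2\max(\rho,x/\rho)$, we get $r_-\le C\sqrt N$ and $r_+\ge c\sqrt N$, with constants independent of $\beta$. So for large $N$, $\rho$ is nearly constant on the interval and lies in a fixed compact subset of $(0,\infty)$.

Since $\lambda\ge\lambda_*-o(1)$, the energy per baryon of the shell is at least $e_*-C\beta^2-o(1)$. Thus for each $\delta>0$ there is an $N_0$ such that every shell of degree at least $N_0$ has energy per baryon at least $e_*-\delta$.

For a cheap shell of degree below $N_0$, take $\beta=\pi/4$. The term $2Nf'^2\sin^2f$ gives $r_+-r_-\ge\pi/24$. These intervals are disjoint and lie in $r\le C\sqrt{N_0}$, so such shells carry total baryon number at most $CN_0^{3/2}$. Every nested field therefore has

$$E\ge12\pi^2(e_*-\delta)\big(B-CN_0^{3/2}\big),$$

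which proves Theorem 2.

## 3. Rational Maps of Large Degree

In this Section we prove Theorem 1. For a nonconstant meromorphic function $g$ on a round sphere or a flat torus, let $J_g$ be its Jacobian as a map to the unit sphere. Let $\lambda(g)$ be the mean of $J_g^2$ divided by the square of the mean of $J_g$. This ratio is scale invariant, and equals $\mathcal I/N^2$ on the sphere. We shall show that

$$\lim_{N\to\infty}\mathcal I_N/N^2=\inf\{\lambda(g):\ g\text{ elliptic}\}. \tag{3.1}$$

The related problem of minimizing $\max J$ was studied, up to constant factors, by Barrett and Eremenko [8].

### The lower bound

We treat the branch points as charges in a uniform background, and compare with one charge in a circular cell. Such cells appear in the Coulomb energy bound of Lieb and Narnhofer [9], and screening regions like those below appear in [10]. Here we need to compare the whole distribution of the potential.

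Let $N\ge2$ and $\gamma=1-1/N$. Give the domain the metric pulled back by $R$. It has curvature $1$, except for cone angles $2\pi(k_a+1)$ at the branch points $a$, where $\sum k_a=2N-2$. In this subsection $\Delta$ is its Laplacian. Integrals and densities refer to the probability measure $J\,d\Omega/(4\pi N)$.

Put $u=-\frac12\log J+\text{const}$, with $\int u=0$. Then

$$\frac{\mathcal I}{N^2}=\int e^{2u}\int e^{-2u}, \tag{3.2}$$

and Liouville's equation reads

$$\Delta u=1-\nu,\qquad \nu=\frac1{2N}\sum_ak_a\delta_a+\frac{d\Omega}{4\pi N}.$$

The measure $\nu$ has mass $1$, of which $\gamma$ lies on the branch points.

For $0\le s<1$, let $y_s$ be the smallest nonnegative function with $\Delta y_s\le1-s\nu$. This obstacle problem is conformally invariant, so it can be posed on the round sphere. The existence and structure theorems for partial balayage [11, Sections 5–6] give

$$\Delta y_s=\varrho_s-s\nu,\qquad 0\le\varrho_s\le1,\qquad \varrho_s=1\ \text{ on }\{y_s>0\},$$

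with $\varrho_s$ equal to the density of $s\nu$ almost everywhere else. Thus $\int\varrho_s=s$, and $y_s-su$ is continuous. By minimality, $y_s$ is nondecreasing and convex in $s$, with $y_0=0$ and $y_s\le u-\min u$. Hence $\varrho_s$ is also nondecreasing. Define

$$Y(s)=\int y_s,\qquad F(s)=\int u\varrho_s,\qquad \ell(s)=\log\frac4{4-s}.$$

*Step 1: $Y'\ge\gamma\ell$.* Let $\delta$ be the distance to the nearest branch point, truncated at $\pi/2$, and let $x=2(1-\cos\delta)$. For a radial function on a spherical cap, $\Delta=\partial_x\,x(4-x)\,\partial_x$.

Near any point with $0<\delta<\pi/2$, the function $\delta$ is touched from above by an ordinary spherical distance function. So for nonincreasing functions of $x$, the radial formula is a lower bound for the distributional Laplacian away from the branch points. Apply this to

$$T_s=\int_{\min(x,s)}^s\frac{d\xi}{4-\xi},\qquad v_s=\int_{\min(x,s)}^s\frac{(s-\xi)\,d\xi}{\xi(4-\xi)} .$$

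At a branch point $\Delta T_s$ has no atom, while $\Delta v_s$ has an atom of mass $-s(k_a+1)/(4N)\ge-sk_a/(2N)$. Consequently

$$\Delta T_s\ge-1_{\{x<s\}},\qquad \Delta v_s\ge1_{\{x<s\}}-s\nu .$$

Where $v_s-y_s$ is positive we have $x<s$, and so $\Delta(v_s-y_s)\ge1-\varrho_s\ge0$. A positive maximum would force $v_s-y_s$ to be constant and $\varrho_s\equiv1$, contradicting $\int\varrho_s<1$. Hence $y_s\ge v_s$, and $\varrho_s=1$ on $\{x<s\}$.

For $s'>s$ put $q=y_{s'}-y_s\ge0$. Since $\varrho_{s'}=\varrho_s$ wherever $T_s>0$, Green's formula gives

$$\int q\ \ge-\int q\,\Delta T_s=-\int T_s\,\Delta q=(s'-s)\int T_s\,d\nu\ \ge(s'-s)\gamma\ell(s).$$

This proves the claim at almost every $s$.

*Step 2: an identity for $F$.* Apply Green's formula to $y_s-su$ and $y_{s'}-s'u$, whose Laplacians are $\varrho_s-s$ and $\varrho_{s'}-s'$. Using $y_s\varrho_{s'}=y_s\varrho_s$, we obtain

$$\frac{F(s)-Y(s)}s-\frac{F(s')-Y(s')}{s'}=\frac1{ss'}\int q\varrho_s . \tag{3.3}$$

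The difference $\int q-\int q\varrho_s$ equals $\int q(\varrho_{s'}-\varrho_s)$, and this integrand is supported in $\{x\ge s\}$. There $u$ is bounded, so $q=O(s'-s)$ by convexity, locally uniformly for $s\in(0,1)$. The difference is therefore $O((s'-s)^2)$.

It follows that $F$ is locally Lipschitz, and (3.3) yields $(F/s)'=-\big((1-s)Y'+Y\big)/s^2$. Also $F(s)\to0$ as $s\to1$, because $\varrho_s\to1$. Integrating and using Step 1,

$$F(t)\ge\gamma F_0(t),\qquad F_0(t)=t\int_t^1\Big((1-s)\ell(s)+\int_0^s\ell\Big)\frac{ds}{s^2}. \tag{3.4}$$

*Step 3: comparison.* We have $F_0(0)=F_0(1)=0$ and $F_0''=-(1-t)/\big(t(4-t)\big)$. So $u_0=F_0'$ is decreasing, has mean zero, and equals $-\frac12\log J_0+\text{const}$.

Let $u^*$ be the decreasing rearrangement of $u$ on $[0,1]$. Since $0\le\varrho_t\le1$ and $\int\varrho_t=t$,

$$\int_0^tu^*\ge F(t)\ge\int_0^t\gamma u_0 ,$$

and both outer integrals vanish at $t=1$. By the Hardy–Littlewood–Pólya majorization inequality, every convex function of $u$ has mean at least that of the same function of $\gamma u_0$. Applying this to both factors in (3.2) gives $\mathcal I\ge\Lambda(\gamma)N^2$.

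### Gluing meromorphic functions

To prove (3.1) we transplant pieces of meromorphic functions between surfaces. The difficulty is that a zero and a pole may nearly collide along a seam, which makes $\int J^2$ large. We prevent this by adding a small random holomorphic section. Perturbing sections to keep them away from zero is an idea familiar from Donaldson's work [12].

Let $X$ be a round sphere or a flat square torus of large area $A$, and put $w=\log A$. Let $Q_j\subset X$ be disjoint open sets. Each is identified conformally with a square $|\mathrm{Re}\,z|,|\mathrm{Im}\,z|<L_j$, where $L_j\ge10w$ and the metric lies between $\frac12|dz|^2$ and $2|dz|^2$. Let $d$ be the Euclidean distance to the boundary of the square on $Q_j$, and zero elsewhere. The seam is $S=\{d<3w\}$, with area $|S|$.

Given meromorphic functions $g_j$ on $Q_j$, put $J=J_{g_j}$ on $Q_j$ and $J=0$ elsewhere. Let $M(z)$ be the $L^2$ norm of $J$ on the unit disc $B(z,1)\subset X$.

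**Lemma.** *There are absolute constants $C_0$ and $C$ such that the following holds for large $A$. Suppose that $N$ is an integer and*

$$\int_XJ^2\le A^2,\qquad\int_SJ\le w|S|,\qquad C_0|S|\le4\pi N-\int_XJ\le2C_0|S| .$$

*Then there is a meromorphic function $R$ of degree $N$ on $X$ with*

$$\int_XJ_R^2\le\int_XJ^2+Cw^9\int_S(1+M)^8 . \tag{3.5}$$

*Proof.* Write a Hermitian metric on a line bundle locally as $e^{-\phi}$, with curvature $\kappa=\Delta\phi$. We use two standard results.

- *Hörmander's estimate* [13]. On $X$, if $\kappa>0$, the equation $\bar\partial v=\beta$ has a solution with $\int|v|^2\le C\int|\beta|^2/\kappa$. Weights with logarithmic poles are allowed.
- *Ohsawa–Takegoshi extension* [14]. On a unit disc where $\kappa\ge0$, there is a holomorphic section with norm $1$ at the centre and $L^2$ norm at most $C$.

*(a) The bundle.* Fix a large absolute constant $C_1$. Let $\Theta(t)$ be smooth and zero for $t\le0$, with $0\le\Theta''\le C_1$ and $\Theta''=C_1$ for $t\ge1$. On $Q_j$ put

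$$\psi=\Theta(|\mathrm{Re}\,z|-L_j+2w)+\Theta(|\mathrm{Im}\,z|-L_j+2w)+|z|^2/A .$$

Then $|\nabla\psi|\le Cw$. Moreover $\psi\le C$ where $d\ge2w-20$, and $\psi\ge cw^2$ where $d\le w+10$.

Let $\zeta$ be a smooth cutoff, equal to $0$ for $d\le1$ and to $1$ for $d\ge2$. Set

$$\kappa=\zeta(J+\Delta\psi)+(1-\zeta)\tau ,$$

with the constant $\tau$ fixed by $\int\kappa=4\pi N$. We have $\int\zeta\Delta\psi\le C|S|$ and $c|S|/w\le\int(1-\zeta)\le|S|$. So if $C_0$ is large, the hypotheses give $C_1\le\tau\le Cw^2$. Thus $\kappa>0$ everywhere, and $\kappa\ge C_1/2$ where $d\le2w-1$. Choose a line bundle of degree $N$ with curvature $\kappa$.

For $z\in X$ put $b=b(z)=1/(w+M(z))$, so that $b^{-1}\le2A$. The Dirichlet potential of $\kappa$ on $B(z,b)$ is bounded by $Cb\|\kappa\|_{L^2(B(z,b))}\le C$. Hence this disc has a holomorphic frame with $|\phi|\le C$. Primes will denote derivatives in this frame. Cauchy's estimates for a holomorphic section $v$ on the disc give

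$$|v(z)|\le Cb^{-1}\|v\|_2,\qquad|v'(z)|\le Cb^{-2}\|v\|_2,\qquad|v'(z)|\le Cb^{-1}\sup|v| . \tag{3.6}$$

*(b) Patching.* Write $g_j=p_j/q_j$ without common zeros. On $Q_j\cap\{d>2\}$ there is a frame with $\phi=\log(|p_j|^2+|q_j|^2)+\psi$. In it, $s_j=(p_j,q_j)$ is a pair of sections with $|s_j|^2=e^{-\psi}$.

Cut off each $s_j$ in the strip $w-2\le d\le w$, add them, and correct the sum by Hörmander's estimate. This gives a global holomorphic pair $s_0$. The correction has $L^2$ norm at most $CA^{1/2}e^{-cw^2}$, which is smaller than any power of $A$.

Put $\eta=A^{-20}$. By (3.6), $|s_0-s_j|\le\eta$ where $d\ge w+2$, and $|s_0|\le\eta$ where $d\le w+4$. Since $\psi$ varies by at most $C$ on $B(z,b)$, it follows that everywhere

$$|s_0'|\le Cb^{-1}(|s_0|+\eta). \tag{3.7}$$

*(c) The perturbation.* Let $\xi$ be a pair of independent standard complex Gaussian holomorphic sections, with respect to the $L^2$ norm. Put $s=s_0+\eta\xi$. The bundle has no base points, so almost surely the components of $s$ have no common zero. Their ratio $R$ then has degree $N$, and $J_R^{1/2}$ is proportional to $|s\wedge s'|/|s|^2$.

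The space of sections has dimension at most $N+1\le CA^2$. So $\|\xi\|_2\le CA$ with probability at least $3/4$. On $X_0=\{d\ge2w-10\}$ we have $c\le|s_j|\le1$. On this event (3.6) gives $J^{1/2}\le CA$ and $|J_R^{1/2}-J^{1/2}|\le C\eta A^4$ on $X_0$, whence

$$\int_{X_0}J_R^2\le\int_XJ^2+1. \tag{3.8}$$

*(d) The seam.* Let $z\notin X_0$, so that $\kappa\ge C_1/2$ on $B(z,1)$. Multiply the Ohsawa–Takegoshi section on this disc by a cutoff $\chi$ equal to $1$ on $B(z,\frac12)$. Correct it by Hörmander's estimate with the extra weight $\chi\log|\cdot-z|^2$. The Laplacian of this weight is bounded below by an absolute constant, so it is admissible if $C_1$ is large. The correction vanishes at $z$, and we obtain a global section with norm $1$ at $z$ and $L^2$ norm at most $C$.

Each component of $\xi(z)$ therefore has variance at least $c$. By (3.6), each component of $\xi'(z)$ has variance at most $Cb^{-4}$. So $\xi'(z)=\alpha\xi(z)+\xi^\perp$, where $|\alpha|\le Cb^{-2}$, and $\xi^\perp$ is independent of $\xi(z)$ with variance at most $Cb^{-4}$. With $m=|s_0(z)|+\eta$, (3.7) gives

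$$|s'(z)|\le Cb^{-2}(|s(z)|+m)+m|\xi^\perp| .$$

The probability density of $s(z)\in\mathbb R^4$ is at most $Cm^{-4}$ on the ball $|s|<m/2$. If $|s_0(z)|\le3\eta$, this follows from the lower bound on the variance. Otherwise the ball is at distance at least $m/4$ from the mean, and there any isotropic Gaussian density on $\mathbb R^4$ is at most $Cm^{-4}$.

For $p=2-1/w$ it follows that $\mathbb E\,(m/|s(z)|)^{2p}\le Cw$. Since $J_R\le C|s'|^2/|s|^2$, we get $\mathbb E\,J_R(z)^p\le Cwb^{-8}$. By Markov's inequality, some outcome satisfies both (3.8) and

$$\int_{X\setminus X_0}J_R^p\le Cw^9\int_S(1+M)^8 . \tag{3.9}$$

Finally let $T=\max J_R$, and suppose $T\ge1$. Rotate the target so that $R=0$ at a maximum point. Then $|R|\le1$ within distance $T^{-1/2}$ of this point, and Cauchy's estimates give $J_R\ge T/2$ within distance $cT^{-1/2}$. So $T^{p-1}\le C\int_XJ_R^p$, which is bounded by a fixed power of $A$. Hence $T^{2-p}=T^{1/\log A}\le C$. We may therefore replace $p$ by $2$ in (3.9), and (3.5) follows. ∎

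### From the torus to the sphere

Let $g$ be elliptic, scaled so that $J_g$ has mean $1$, and let $X$ be the sphere of area $A=4\pi N$. Project each hemisphere stereographically to the unit disc. Take as the $Q_j$ those squares of a grid of mesh $A^{-1/4}$ which lie inside the disc. After rescaling each coordinate, the metric on $Q_j$ is $(1+O(A^{-1/4}))|dz|^2$ and $L_j$ is of order $A^{1/4}$. Also $|S|=O(A^{3/4}w)$.

Put $g_j(z)=g(tz)$ with $\frac12\le t\le2$. Then $J$ and $M$ are bounded. By periodicity,

$$\int J=(t^2+o(1))A,\qquad\int J^2=(\lambda(g)t^4+o(1))A,$$

uniformly in $t$. By continuity there is a $t=1+o(1)$ with $4\pi N-\int J=C_0|S|$. The Lemma gives a rational map of degree $N$ with $\mathcal I/N^2=A^{-1}\int J_R^2\le\lambda(g)+o(1)$. Therefore

$$\limsup\mathcal I_N/N^2\le\lambda(g). \tag{3.10}$$

Now take the hexagonal function $g=\wp/\sqrt2$, where $\wp'^2=4(\wp^3-1)$, as in [5]. Its Jacobian is proportional to $G(g)^{1/2}$, where

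$$G(R)=\frac{|1-2\sqrt2R^3|^2}{(1+|R|^2)^4}.$$

Changing variables gives $\lambda(g)=\langle G^{1/2}\rangle\langle G^{-1/2}\rangle$, with averages over the target sphere. Beta integrals give

$$\langle G^{-1/2}\rangle=\frac{\Gamma(\frac16)\Gamma(\frac13)}{6\,\Gamma(\frac56)\Gamma(\frac23)}<1.62597,\qquad\langle G\rangle=\frac35,\qquad\langle G^2\rangle=\frac37,\qquad\langle G^3\rangle=\frac{1647}{5005}.$$

Expanding $(t-0.5)^2(t-0.9)^2(t^2+2.8t+2.41)\ge0$ at $t=G^{1/2}$ gives

$$2.4696\,G^{1/2}\le G^3-2.57\,G^2+3.5671\,G+0.488025 .$$

So $\langle G^{1/2}\rangle<0.75152$, and $\lambda(g)<1.222$.

### From the sphere to the torus

Let $\lambda=\liminf\mathcal I_n/n^2$, which lies in $[1,2]$. Choose maps of degrees $n\to\infty$ realizing this limit. Fix a large $L$, put $\epsilon=L^{-9/20}$, and scale the domain spheres so that the mean Jacobian is $\epsilon$.

On each sphere take a conformal chart by a square of side $2L$ which tends to an isometry as $n\to\infty$. Compose it with a uniformly random rotation, and pull the map back to the square. Let $X$ be the flat torus made from this square, so that $A=4L^2$. Define

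$$x=\frac1{\epsilon A}\int J,\qquad y=\frac1{\epsilon^2A}\int J^2,\qquad T=\int_{\{d<4w\}}J^2 .$$

As $n\to\infty$ their expectations tend to $1$, $\lambda$ and $O(L^{1/10}w)$. So for some $n$ and some rotation,

$$y+L^{-1/5}T\le\lambda(2x-1)+o(1),$$

where $o(1)$ refers to $L\to\infty$. Since $y\ge x^2$, this implies

$$\tfrac13\le x\le4,\qquad y\le\lambda x^2+o(1),\qquad T\le CL^{1/5}.$$

The hypotheses of the Lemma hold for a suitable $N$, as $\int_SJ\le(|S|T)^{1/2}\le|S|$. Also $\int_SM^8\le CT^4$. The error in (3.5) is thus $O(Lw^{10})$, which is negligible compared with $\epsilon^2A=4L^{11/10}$.

Since $4\pi N\ge\int J$, the resulting elliptic function satisfies $\lambda(R)\le(y+o(1))/x^2\le\lambda+o(1)$. Together with (3.10), this proves (3.1) and completes the proof of Theorem 1.

## 4. Fused Multi-shell Rational Maps

A nested field equals $\pm1$ on a whole sphere between each pair of shells. We now remove this constraint.

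Choose rational maps $R_1,\dots,R_K$ and radii $0=r_0<r_1<\dots<r_K<r_{K+1}=\infty$. Choose continuous amplitudes $\alpha_j(r)\ge0$ which vanish outside $(r_{j-1},r_{j+1})$, with $\alpha_j(r_j)=1$, $\alpha_K(\infty)=0$ and $\sum\alpha_j\le1$. The *fused ansatz* is

$$\boldsymbol\pi=\sum_{j=1}^K(-1)^{K-j}\alpha_j(r)\,\mathbf n_{R_j(z)},\qquad\sigma=(-1)^{K-k}\sqrt{1-|\boldsymbol\pi|^2}\quad\text{for }r_k\le r\le r_{k+1}. \tag{4.1}$$

The field is continuous, because $\sigma=0$ at $r_1,\dots,r_K$. Every nested field with a monotone profile has this form, with amplitudes that do not overlap. The admissible amplitudes form a convex set, so (4.1) is homotopic to a nested field, and $B=\sum N_j$.

### An explicit family

Take $R_j=(-1)^{K-j}R$, where $R$ has degree $N$. Let $(\theta,\varphi)$ be the polar angles of $\mathbf n_R$, and let $f(r)$ decrease from $K\pi$ to $0$. Set

$$(\sigma,\boldsymbol\pi)=(b\cos f,\ a\sin\theta\cos\varphi,\ a\sin\theta\sin\varphi,\ \sin f\cos\theta), \tag{4.2}$$

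$$a=\sqrt{\sin^2f+\varepsilon\cos^2f},\qquad b=\sqrt{1-\varepsilon\sin^2\theta}.$$

We take $\varepsilon=\frac14$ for $\frac\pi2\le f\le(K-\frac12)\pi$, and $\varepsilon=0$ on the two end intervals. The pieces match, since (4.2) is independent of $\varepsilon$ when $\cos f=0$. This field has the form (4.1), with overlapping amplitudes $\frac12(a\pm\sin f)$. Setting $\varepsilon=0$ throughout gives the nested field.

The variables $f,\theta$ are sphero-conal coordinates. (Compare the use of adapted coordinates for Skyrme fields on $S^3$ in [15].) Differentiating (4.2) shows that the metric of $S^3$ is

$$D\Big(\frac{df^2}{a^2}+\frac{d\theta^2}{b^2}\Big)+a^2\sin^2\theta\,d\varphi^2,\qquad D=a^2+b^2-1 .$$

Since $R$ is conformal, the squared principal strains are $f'^2D/a^2$, $JD/(r^2b^2)$ and $Ja^2/r^2$. Hence

$$E=\int\Big[r^2f'^2\frac D{a^2}+Jf'^2\Big(\frac{D^2}{a^2b^2}+D\Big)+J\Big(\frac D{b^2}+a^2\Big)+\frac{J^2}{r^2}\,\frac{a^2D}{b^2}\Big]dr\,d\Omega .$$

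Now compose $R$ with a uniformly random rotation of its target sphere. This leaves $J$ unchanged and makes $\mathbf n_{R(z)}$ uniformly distributed for each $z$. Some rotation has energy no greater than the average. So for every rational map there is an orientation with

$$E\le4\pi\int\Big(r^2f'^2P+N(f'^2Q+V)+\mathcal I\,\frac W{r^2}\Big)dr, \tag{4.3}$$

where $P,Q,V,W$ are the spherical averages of the four coefficients above. As in (2.1), the map enters only through $N$ and $\mathcal I$.

On the end intervals the integrand is that of (2.1). For $\varepsilon=\frac14$ the average of $b^2$ is $\frac56$ and that of $b^{-2}$ is $h=2\pi/(3\sqrt3)$. Therefore

$$P=1-\frac1{6a^2},\qquad Q=(1+h)a^2+\frac{11}6-2h+\frac{h-\frac76}{a^2},$$

$$V=1-h+(1+h)a^2,\qquad W=(1-h)a^2+ha^4 .$$

### The energy at large baryon number

Take maps with $\mathcal I/N^2\to\lambda_*=\mu^2$. Put $\rho^2=0.7\mu$ and $f(r)=\tilde f(r-\rho\sqrt N)$. In the fused region choose

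$$\tilde f'=-\omega v,\qquad v=2+a^2,\qquad\omega=\tfrac5{12}.$$

As $N\to\infty$, each of the $K-1$ fused intervals contributes to the bound on $E/(12\pi^2N)$ the amount

$$e_{\rm f}=\frac\omega3\big(\rho^2\,\overline{Pv}+\overline{Qv}\big)+\frac1{3\omega}\Big(\overline{V/v}+\frac{\mu^2}{\rho^2}\,\overline{W/v}\Big),$$

where a bar denotes the mean over a period of $f$. The means of $a^2$, $a^4$, $a^{-2}$ and $v^{-1}$ are $\frac58$, $\frac{59}{128}$, $2$ and $k=2/(3\sqrt3)$. Thus

$$\overline{Pv}=\frac{43}{24},\qquad\overline{Qv}=\frac{187h}{128}+\frac{265}{384}=2.45666\ldots,$$

$$\overline{V/v}=(1-h)k+(1+h)(1-2k)=0.42803\ldots,$$

$$\overline{W/v}=(1-h)(1-2k)+h\big(4k-\tfrac{11}8\big)=0.15087\ldots$$

This gives

$$e_{\rm f}\le\hat e:=0.68364+0.34663\,\mu . \tag{4.4}$$

By Theorem 1, $1.0996<\mu<1.1055$, so $\hat e<1.067$. The right side of (2.3) minus $\hat e$ is concave in $\mu$, and exceeds $0.0054$ at both ends of this range. Hence $\hat e<e_*-0.005$.

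The two end intervals together make up one ordinary shell. By (2.4), their profiles can be chosen to contribute less than $\hat e+0.007$. Adding the contributions and dividing by $K$ gives a limiting energy per baryon of at most $\hat e+0.007/K$. This is the first part of Theorem 3.

If $B=KN+j$ with $0<j<K$, insert one more shell, of degree $j$, inside the unit ball. Its energy is independent of $N$. Letting $B\to\infty$ and then $K\to\infty$ proves the second part.

| Configuration | Limiting energy per baryon |
|---|---|
| Single shell with $\mathcal I/N^2=1.28$, as suggested in [4] | $>1.081$ |
| Single shell with $\mathcal I/N^2=1.248$, the value at $N=97$ in [4] | $>1.076$ |
| Optimal single shell, or optimal nested shells | between $1.070$ and $1.074$ |
| Fused shells | $<1.067$ |
| Relaxed flat hexagonal sheet (numerical) [5] | $1.061$ |
| Skyrme crystal (numerical) [5, 6] | $1.036$–$1.038$ |

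**Table 1.** Energies at infinite baryon number. The first four rows follow from (2.3) and Theorems 2 and 3.

## 5. Interpretation of the Fused Ansatz

Fusing also helps at every finite $B$. Consider a nested two-shell field with $R_1\ne R_2$ and a monotone profile. Suppose the profile is $C^1$ up to the junction $r=r_c$ from each side, with nonzero slopes $-k_1$ and $-k_2$. The slopes are automatically nonzero for a solution of the profile equation, by uniqueness for ordinary differential equations.

Replace $\alpha_1$ and $\alpha_2$ on $|r-r_c|\le\delta$ by their linear interpolants. Both before and after this change, the energy density there is $|\partial_r\boldsymbol\pi|^2+O(\delta^2)$. The energy therefore changes by

$$-\frac{\delta\,r_c^2}2\int|k_1\mathbf n_{R_1}-k_2\mathbf n_{R_2}|^2\,d\Omega+o(\delta),$$

which is negative for small $\delta$. This applies to the pairs of maps used for $B=12$ and $B=14$ in [2], and equally to any junction of a $K$-shell field.

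Manton and Piette interpreted their two-shell field as $B$ single Skyrmions in the directions where $R_1=R_2$, and left their orientations undetermined. In the fused field the positions and orientations can be read off exactly.

Suppose that $\alpha_2-\alpha_1$ has positive derivative on $(r_1,r_2)$, and that $\alpha_1=\alpha_2=\alpha>0$ at $r_c$. Since $\boldsymbol\pi=\alpha_2\mathbf n_{R_2}-\alpha_1\mathbf n_{R_1}$, we have $U=-1$ precisely when

$$r=r_c,\qquad R_1(z)=R_2(z). \tag{5.1}$$

There are $N_1+N_2$ such points, counted with multiplicity. At a simple root $z_0$,

$$d\boldsymbol\pi=(\alpha_2'-\alpha_1')\,\mathbf n_{R_1}\,dr+\alpha\,(d\mathbf n_{R_2}-d\mathbf n_{R_1}).$$

The last term is a complex linear map between tangent planes. So $d\boldsymbol\pi$ is a rotation composed with positive radial and tangential stretches, and this rotation is the orientation of the constituent Skyrmion. In coordinates where $z_0$ and $R_1(z_0)$ are finite, it is the $SU(2)$ Möbius transformation $\mathcal M$ determined by

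$$\mathcal M(z_0)=R_1(z_0),\qquad\arg\mathcal M'(z_0)=\arg\big(R_2'(z_0)-R_1'(z_0)\big). \tag{5.2}$$

For the field (4.2) with $K=2$, the constituents lie in the directions of the zeros and poles of $R$.

## 6. Conclusions

We have shown that $\mathcal I_N/N^2$ converges, identified its limit with a minimization problem for elliptic functions, and confined that limit to an interval of width $0.013$. The maps we construct approach their limiting value slowly, so there is no conflict with the computations at $N\le97$. We expect the hexagonal Weierstrass function to attain the infimum in (3.1), but have not proved this.

Nesting shells gives no gain in the limiting energy per baryon, whereas fusing them does. In particular, the true minimal energy at large $B$ lies below that of every nested rational map field by a fixed fraction. Our bound for fused shells is still above the numerical energies of the relaxed sheet and the crystal, and it does not determine the shape of the true minimizers. We have used only one map and its negative in (4.2). Independent maps in (4.1) could imitate the offset sheets found in [6], and may lower the energy further.
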